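\documentclass[11pt,letterpaper]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pos}[1]{\left[#1\right]_{+}}

\title{Beating the Factor Two for Online Vertex Cover\\ under Random Vertex Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a randomized integral algorithm for online vertex cover achieves competitive ratio $2-10^{-8}$ on all graphs when a known number of vertices arrive in uniformly random order.
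For vertex arrivals, ratios below $2$ were known for fractional covers and for graphs with a given bipartition, but not for integral covers of arbitrary graphs.
More generally, for every $k\ge2$ we obtain a ratio $k-\gamma_k$, with an explicit $\gamma_k>0$, on hypergraphs whose edges have at most $k$ vertices.
The proof passes to a known distribution over inputs and follows the posterior probability that each vertex lies in the optimum.
An exact integral identity shows that either some threshold rule beats $k$, or these probabilities concentrate at $0$ and $1/k$.
In the second case, a uniformly random independent set of earlier vertices guides the online choice of a large independent set of later vertices, whose thresholds can then be doubled.
The result is information-theoretic: the algorithm is not claimed to run in polynomial time.
\end{abstract}

\section{Introduction}

An instance of online vertex cover under vertex arrivals presents a graph vertex by vertex.
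An edge becomes visible when its second endpoint appears, and from then on it must meet the algorithm's cover.
Vertices can be added to the cover at any time but cannot be removed.
The final cover is compared with a minimum vertex cover of the whole graph.

Selecting both endpoints of every uncovered edge gives competitive ratio $2$ \citep{DemangePaschos2005}, and the basic question is when this factor can be beaten.
Under adversarial edge arrivals it cannot \citep{TangZhang2026}.
Under adversarial vertex arrivals, \citet{WangWong2015} found a fractional algorithm with ratio about $1.901$, and \citet{Lu2026} proved the lower bound $1+\sqrt e/2\approx1.824$.
For the dual problem of fractional matching, the constant of Wang and Wong is optimal \citep{Tang2026}.

The fractional algorithm does not give an integral cover of a general graph.
Its lossless rounding needs a bipartition, and the linear relaxation has integrality gap $2$.
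What randomized integral algorithms can do on general graphs is among the questions left open by \citet{Lu2026}.
Random order alone does not help the obvious rule, which selects an arriving vertex whenever it has an unselected neighbor: this rule is $2$-competitive in random order \citep{Veldt2024}, and large stars show that it is no better.

\paragraph{Our result.}
We show that the factor $2$ can be beaten integrally on all graphs in the random-order model.
The proof applies equally to hypergraphs of \emph{rank} $k$, meaning that every edge has at most $k$ vertices.
There the standard algorithm has ratio $k$.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and put $\gamma_k=k\bigl(14000(k-1)^2\bigr)^{-k}$.
For every $n$ there is a randomized integral online algorithm such that, for every $n$-vertex hypergraph $H$ of rank $k$ whose vertices arrive in uniformly random order,
\begin{equation}\label{eq:main}
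\E[\ALG(H)]\le(k-\gamma_k)\OPT(H).
\end{equation}
In particular, the competitive ratio on general graphs is less than $2-10^{-8}$.
\end{theorem}

The algorithm knows $n$ and $k$ and nothing else about $H$.
There is no additive term and no assumption on degrees, colorability, or the size of $\OPT(H)$ relative to $n$.
The improvement is very small, and we determine neither the optimal random-order ratio nor the integral ratio in adversarial order.
The lack of a polynomial running time is forced by the hardness of the offline problem (Section~\ref{sec:barriers}).

\paragraph{Proof idea.}
Consider graphs.
By the minimax theorem, we may assume that the graph and a minimum cover $C$ are drawn from a known distribution.
The posterior probabilities $q_v=\Pr[v\in C\mid\text{revealed graph}]$ are martingales, and they form a fractional cover at every moment.
Selecting $v$ when $q_v$ reaches $1/2$ therefore gives ratio $2$.

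We first make this rule asymmetric, with threshold $\theta$ for the arriving vertex and $1-\theta$ for its earlier neighbors.
Under a suitable mixture over $\theta$, the gains and losses of a vertex nearly cancel.
What remains is proportional to $\min\{p,1-2p\}$, where $p<1/2$ is its posterior on arrival.
So if no threshold beats $2$, almost all posterior mass sits on vertices with $p\approx1/2$.
There are about $2\,\E|C|$ such vertices, and about half of them lie outside $C$ and are therefore independent.

We then find an independent set $J$ containing a constant fraction of these vertices, online.
We sample a uniformly random independent set $I$ among the early ones and consider the late ones with no neighbor in $I$.
Moving one vertex between the two periods shows that these candidates are numerous and span only linearly many edges.
Finally, we use threshold $2/3$ on $J$ and threshold $1/3$ elsewhere.
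This covers every edge.
A vertex with posterior $1/2$ costs $1$ outside $J$, as it did before, but at most $3/4$ inside $J$.

\paragraph{Relation to previous work.}
The closest precedent is due to \citet{DerakhshanEtAl2025}, who beat $2$ on general graphs in one-way communication with a constant number of parties.
Using the minimax principle to work with the probabilities of membership in an optimal cover is an idea from that work.
Their advantage vanishes as the number of parties grows, whereas we must make irrevocable decisions at $n$ different times.
Treating the new and old endpoints of an edge differently goes back to \citet{WangWong2015}.
Comparing counts of independent sets after a local change is familiar from \citet{Shearer1995} and from the approach of \citet{CamposSamotij2024} to hypergraph containers.
We use it to transfer information from a sample to later arrivals.
\citet{GuptaEtAl2021} study online covering in a different random-order model, in which the constraints are permuted.

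\paragraph{Organization.}
Section~\ref{sec:preliminaries} sets up the model and the posterior martingales.
Section~\ref{sec:thresholds} analyzes threshold rules, and Section~\ref{sec:independent} constructs independent sets online.
Section~\ref{sec:protect} combines the two and proves Theorem~\ref{thm:main}.
Section~\ref{sec:barriers} records two barriers, and Section~\ref{sec:discussion} lists open problems.

\section{Preliminaries}\label{sec:preliminaries}

Fix $n$ and $k\ge2$.
All hypergraphs have nonempty edges and rank $k$.
The input $H$ has vertex set $[n]$, and $H[S]$ consists of $S$ and the edges contained in $S$.
A set is \emph{independent} if it contains no edge.
When the set of arrived vertices is $S$, the algorithm sees $H[S]$ and must hold a subset of $S$ that meets every edge of $H[S]$.
A vertex is \emph{selected} when it joins this cover.
Visible labels give no extra power, since an algorithm can assign uniformly random labels to the arrivals itself.

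We give the vertices independent uniform arrival times $t_v\in[0,1]$, and write $S_t=\{v:t_v\le t\}$.
An algorithm that knows $n$ simulates these times by sorting $n$ independent uniform numbers and attaching them to the arrivals in order.

The following constants are used throughout:
\begin{equation}\label{eq:constants}
a=\frac1{2k-1},\qquad \eta=\frac1{4000(k-1)},\qquad \kappa=\frac1{14000(k-1)^2},\qquad \gamma=\gamma_k=k\kappa^k.
\end{equation}
Since $k\le2(k-1)$, we have $\gamma\le k\kappa^2\le\eta/1000$.

\subsection{Reduction to a known distribution}

\begin{lemma}[Minimax]\label{lem:minimax}
Suppose that for every distribution of $H$ there is a randomized online algorithm, which may depend on the distribution, with $\E[\ALG]\le c\,\E[\OPT]$.
Then one randomized online algorithm satisfies $\E[\ALG(H)]\le c\OPT(H)$ for every $H$.
\end{lemma}

\begin{proof}
There are finitely many hypergraphs on $[n]$.
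There are also finitely many deterministic online algorithms, viewed as functions of the order and the edges seen so far.
Consider the zero-sum game in which an algorithm pays $\E[\ALG(H)]-c\OPT(H)$ against $H$, the expectation being over the order.
An algorithm that uses simulated times or other private randomness is a mixed strategy in this game.
The hypothesis says that the value is at most zero, and von Neumann's minimax theorem gives the conclusion.
\end{proof}

From now on, fix a distribution of $H$, independent of the arrival times.
Choose a minimum cover $C=C(H)$ for each $H$, and put $\tau=\E|C|$.
We may assume $\tau>0$, since otherwise there are no edges.

\subsection{Posterior covers}

For $v\in S$, define
\[
q_v(S)=\Pr\bigl[v\in C\bigm|H[S]\bigr].
\]
Since $C$ meets every edge,
\begin{equation}\label{eq:cover}
\sum_{v\in e}q_v(S)\ge1\qquad\text{for every edge $e$ of $H[S]$}.
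\end{equation}
The tower property gives
\begin{equation}\label{eq:tower}
\E\bigl[q_v(S')\bigm|H[S]\bigr]=q_v(S)\qquad\text{whenever }v\in S\subseteq S'.
\end{equation}

For every vertex $v$ and every time $t$, put
\[
Q_v(t)=q_v(S_t\cup\{v\}),\qquad p_v=Q_v(t_v).
\]
We call $p_v$ the \emph{arrival posterior} of $v$.
For $t\ge t_v$, the number $Q_v(t)$ is its \emph{current posterior}.
For $t<t_v$, the algorithm can compute $Q_v(t)$ as soon as $v$ arrives.
For fixed $t$, the variable $Q_v(t)$ does not depend on $t_v$.
Hence, for every bounded measurable $f$,
\begin{equation}\label{eq:time-average}
\E\sum_vf(p_v)=\int_0^1\E\sum_vf(Q_v(t))\,dt.
\end{equation}
Also, $\E\sum_vQ_v(t)=\E\sum_vp_v=\tau$.

\begin{lemma}[Crossing probability]\label{lem:crossing}
Let $T>0$.
Given everything the algorithm knows when $v$ arrives, the probability that the current posterior of $v$ is ever at least $T$ is at most $p_v/T$.
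\end{lemma}

\begin{proof}
Condition also on all arrival times and all private randomness of the algorithm, which are independent of $H$.
By \eqref{eq:tower}, the current posteriors of $v$ at successive arrivals form a nonnegative martingale starting at $p_v$.
Stop it when it first reaches $T$, or after the last arrival, and take expectations.
\end{proof}

\section{A Dichotomy for Threshold Rules}\label{sec:thresholds}

\subsection{Asymmetric thresholds}

For $0<\theta\le1/k$, the algorithm $\mathcal A_\theta$ treats an arriving vertex $v$ as follows.
If $p_v\ge\theta$, it selects $v$.
Otherwise, from each newly revealed edge it selects an earlier vertex whose current posterior is at least $(1-\theta)/(k-1)$.
Such a vertex exists by \eqref{eq:cover}.

By Lemma~\ref{lem:crossing}, a vertex with $p_v<\theta$ is eventually selected with conditional probability at most $(k-1)p_v/(1-\theta)$.
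Subtracting the bound on each vertex's cost from $kp_v$ gives
\begin{equation}\label{eq:gain}
k\tau-\E[\ALG_{\mathcal A_\theta}]\ge\E\sum_vg_\theta(p_v),\qquad
g_\theta(p)=\begin{cases}
p\,\dfrac{1-k\theta}{1-\theta},&p<\theta,\\[2mm]
kp-1,&p\ge\theta.
\end{cases}
\end{equation}
The gain is negative precisely when $\theta\le p<1/k$.

\subsection{Mixing the thresholds}

We measure the distance of a posterior from the two values $0$ and $1/k$ by
\begin{equation}\label{eq:psi}
\psi(p)=\begin{cases}
(k-1)p,&p<a,\\
|kp-1|,&p\ge a.
\end{cases}
\end{equation}

\begin{proposition}[Threshold dichotomy]\label{prop:dichotomy}
Either some $\mathcal A_\theta$ has expected cost at most $(k-\gamma)\tau$, or
\begin{equation}\label{eq:concentration}
\E\sum_v\pos{kp_v-1}\le\gamma\tau
\qquad\text{and}\qquad
\E\sum_v\psi(p_v)\le\eta\tau.
\end{equation}
\end{proposition}

\begin{proof}
If the first alternative fails, then \eqref{eq:gain} gives
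\begin{equation}\label{eq:small-gain}
\E\sum_vg_\theta(p_v)\le\gamma\tau\qquad\text{for all }0<\theta\le1/k.
\end{equation}
The case $\theta=1/k$ is the first inequality of \eqref{eq:concentration}.

For $0<\theta<1/k$, define
\[
F(\theta)=(1-k\theta)^{1/k},\qquad W(\theta)=\theta(1-k\theta)^{1/k-1}.
\]
Then $W'(\theta)=(1-\theta)(1-k\theta)^{1/k-2}>0$, and
\begin{equation}\label{eq:identities}
(1-k\theta)W(\theta)=\theta F(\theta),\qquad
\frac{1-k\theta}{1-\theta}\,W'(\theta)=-F'(\theta).
\end{equation}
Because $1-ka=(k-1)a\ge1/3$, we have
\begin{equation}\label{eq:Wa}
(k-1)W(a)=F(a)\ge1/\sqrt3.
\end{equation}
Choose $b\in(a,1/k)$ with $F(b)=\kappa$, and put
\[
G(p)=\int_a^bg_\theta(p)W'(\theta)\,d\theta.
\]

If $p<a$, then \eqref{eq:identities} and \eqref{eq:Wa} give
\[
G(p)=p\bigl(F(a)-\kappa\bigr)=W(a)\psi(p)-\kappa p.
\]
If $a\le p\le b$, the terms evaluated at $p$ cancel:
\[
G(p)=-(1-kp)\bigl(W(p)-W(a)\bigr)+p\bigl(F(p)-\kappa\bigr)=W(a)\psi(p)-\kappa p.
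\]
If $b<p<1/k$, then $(1-kp)W(b)\le(1-kb)W(b)=b\kappa\le p\kappa$, so
\[
G(p)=-(1-kp)\bigl(W(b)-W(a)\bigr)\ge W(a)\psi(p)-\kappa p.
\]
Finally, $G(p)\ge0$ for $p\ge1/k$.

Integrate \eqref{eq:small-gain} against $W'$ over $[a,b]$.
Since $\gamma W(b)=kb\kappa\le\kappa$, we obtain
\[
W(a)\,\E\sum_{v:\,p_v<1/k}\psi(p_v)\le\kappa\tau+\gamma W(b)\tau\le2\kappa\tau.
\]
For $p\ge1/k$ we have $\psi(p)=\pos{kp-1}$.
Using \eqref{eq:Wa} once more,
\[
\E\sum_v\psi(p_v)\le\bigl(2\sqrt3\,(k-1)\kappa+\gamma\bigr)\tau
\le\Bigl(\frac{4\sqrt3}{7}+\frac1{1000}\Bigr)\eta\tau\le\eta\tau.\qedhere
\]
\end{proof}

\section{From a Random Sample to an Online Independent Set}\label{sec:independent}

This section does not use posteriors.
Let $D$ be a hypergraph of rank $k$ on a vertex set $R$.
Place each vertex independently in $X$ or $Y$, with probability $1/2$ each.
The vertices of $X$ arrive first, followed by those of $Y$ in any order.
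Put $\lambda=1/(20(k-1))$ and run the following procedure.

\begin{enumerate}
\item After $X$ has arrived, choose $I$ uniformly among all independent subsets of $X$, including the empty set. Set $J=\emptyset$.
\item When $v\in Y$ arrives, \emph{mark} it independently with probability $\lambda$. If $v$ is marked and $I\cup J\cup\{v\}$ is independent, add $v$ to $J$.
\end{enumerate}

The set $J$ is independent, and membership in $J$ is decided on arrival.

\subsection{Two exchange estimates}

In this subsection $D$ is fixed.
Call $v\in Y$ \emph{safe} if $I\cup\{v\}$ is independent.
Call $A\subseteq Y$ a \emph{conflict} if $|A|\ge2$, the set $I\cup A$ is not independent, and $I\cup A'$ is independent for every proper subset $A'$ of $A$.
Let $Z(S)$ be the number of independent subsets of $S$.
For disjoint $S$ and $B$,
\begin{equation}\label{eq:Z}
Z(S)\le Z(S\cup B)\le2^{|B|}Z(S).
\end{equation}

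\begin{lemma}[Many safe vertices]\label{lem:safe}
The expected number of safe vertices is at least $\E|I|$.
\end{lemma}

\begin{proof}
Fix $v$ and $S\subseteq R\setminus\{v\}$.
Let $m$ count the sets $I_0\subseteq S$ for which $I_0\cup\{v\}$ is independent.
Then
\[
\Pr[v\text{ is safe}\mid X=S]=\frac m{Z(S)}\ge\frac m{Z(S\cup\{v\})}=\Pr[v\in I\mid X=S\cup\{v\}].
\]
All values of $X$ are equally likely, so we may sum over $S$ and then over $v$.
\end{proof}

\begin{lemma}[Few conflicts]\label{lem:conflicts}
The expected number of conflicts all of whose vertices are marked is at most
\[
\frac{\lambda|R|}{4}\bigl((1+2\lambda)^{k-1}-1\bigr).
\]
\end{lemma}

\begin{proof}
For a vertex $v\in Y$ that is not safe, let
\[
P_v=\{w\in I:(I\setminus\{w\})\cup\{v\}\text{ is independent}\}.
\]
For all other vertices put $P_v=\emptyset$.
If $v\in Y$ is not safe, some edge lies in $I\cup\{v\}$.
This edge contains $v$ and every vertex of $P_v$.
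Thus $|P_v|\le k-1$.

We claim that for every $v$ and every nonempty $B\subseteq R\setminus\{v\}$,
\begin{equation}\label{eq:exchange}
\Pr[B\cup\{v\}\text{ is a conflict}]\le2^{|B|}\Pr[B\subseteq P_v].
\end{equation}
Take an outcome $(X,I)=(S,I_0)$ in which $B\cup\{v\}$ is a conflict, and send it to $(S\cup B,I_0\cup B)$.
By minimality of the conflict, $I_0\cup B$ is independent, so the image is a possible outcome.
In the image, $v$ lies in $Y$ and is not safe.
Minimality also shows that every $w\in B$ belongs to $P_v$ there.
The map is injective.
The two outcomes have probabilities $2^{-|R|}/Z(S)$ and $2^{-|R|}/Z(S\cup B)$, so \eqref{eq:Z} proves \eqref{eq:exchange}.

Every conflict can be written as $B\cup\{v\}$ in at least two ways.
The expected number of fully marked conflicts is therefore at most
\[
\frac12\sum_v\sum_{B\ne\emptyset}\lambda^{|B|+1}2^{|B|}\Pr[B\subseteq P_v]
=\frac\lambda2\sum_v\E\bigl[(1+2\lambda)^{|P_v|}-1\bigr].
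\]
The lemma follows because $|P_v|\le k-1$, and $P_v=\emptyset$ unless $v\in Y$, an event of probability $1/2$.
\end{proof}

\subsection{The size of the independent set}

\begin{proposition}[Online independent set]\label{prop:independent}
Let $D$ be a random hypergraph of rank $k$ on a random set $R\subseteq[n]$, and let $U\subseteq R$ be a random independent set of $D$.
Suppose that $\E|U|\ge0.497\,\E|R|$, and that the partition $(X,Y)$ is uniform given $(D,U)$.
Then
\[
\E|J|\ge\frac{\E|R|}{710(k-1)}.
\]
\end{proposition}

\begin{proof}
Put $N=\E|R|$, which we may assume is positive, and write $\E|I|=\rho N/2$.
Let $h$ be the binary entropy function.
Given $D$ and $X$, the entropy of $I$ is $\log_2Z(X)$.
Every subset of $U\cap X$ is independent, so subadditivity of entropy gives
\[
|U\cap X|\le\log_2Z(X)\le\sum_{v\in X}h\bigl(\Pr[v\in I\mid D,X]\bigr).
\]
Take expectations and use $\E|X|=N/2$.
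By concavity of $h$, we get $0.497N/2\le h(\rho)N/2$.
Since $h(0.109)=0.4968\ldots$, it follows that $\rho>0.109$.

Suppose that a marked safe vertex $v$ is not added to $J$.
At that moment $I\cup J$ is independent but $I\cup J\cup\{v\}$ is not.
Hence $J\cup\{v\}$ contains a conflict whose last vertex to arrive is $v$.
All vertices of this conflict are marked, and different $v$ give different conflicts.
Lemmas~\ref{lem:safe} and~\ref{lem:conflicts}, together with $(1+2\lambda)^{k-1}\le e^{1/10}$, now give
\[
\E|J|\ge\frac{\lambda N}2\Bigl(\rho-\frac{e^{1/10}-1}{2}\Bigr)
\ge\frac{0.0564\,N}{40(k-1)}\ge\frac N{710(k-1)}.\qedhere
\]
\end{proof}

\section{Protecting an Independent Set}\label{sec:protect}

\subsection{The protected rule}

Suppose that an independent set $J$ of $H$ is chosen online, with membership decided on arrival.
The algorithm $\mathcal B_J$ updates all current posteriors after each arrival.
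It selects a vertex outside $J$ as soon as its posterior is at least $a$, and a vertex in $J$ as soon as its posterior is at least $2a$.

\begin{lemma}[Cost of the protected rule]\label{lem:protected}
The algorithm $\mathcal B_J$ maintains a vertex cover, and
\begin{equation}\label{eq:protected}
\E[\ALG_{\mathcal B_J}]\le k\tau+\E\sum_v\psi(p_v)-\frac12\,\E\sum_{v\in J}p_v.
\end{equation}
\end{lemma}

\begin{proof}
Every edge contains a vertex outside $J$.
If a revealed edge had no selected vertex, its current posteriors would sum to less than $a+2a(k-1)=1$, contrary to \eqref{eq:cover}.

Membership of $v$ in $J$ is known when $v$ arrives, so Lemma~\ref{lem:crossing} applies in both cases.
A vertex outside $J$ is selected with conditional probability at most
\[
\min\{1,(2k-1)p_v\}\le kp_v+\psi(p_v).
\]
A vertex in $J$ is selected with conditional probability at most $p_v/(2a)=(k-\tfrac12)p_v$.
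Summing over the vertices proves \eqref{eq:protected}.
\end{proof}

\subsection{Choosing the protected set}

\begin{proposition}[Protected mass]\label{prop:mass}
If \eqref{eq:concentration} holds, an independent set $J$ can be chosen online so that
\[
\E\sum_{v\in J}p_v\ge\Bigl(2.2\,\eta-\frac\gamma2\Bigr)\tau.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:time-average} and \eqref{eq:concentration}, there is a time $s\in[0,1/4]$, depending only on the input distribution, such that
\begin{equation}\label{eq:good-time}
\E\sum_v\psi(Q_v(s))\le4\eta\tau.
\end{equation}
Define
\[
R=\{v:t_v>s,\ Q_v(s)\ge a\},\qquad
X=\{v\in R:t_v\le(1+s)/2\},\qquad Y=R\setminus X.
\]
The algorithm can test membership in these sets on arrival.
Given $H$ and $S_s$, the set $R$ is determined and the arrival times of its vertices are independent and uniform in $(s,1]$.
Thus $(X,Y)$ is a uniform partition of $R$.
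Let $J$ be the output of the procedure of Section~\ref{sec:independent} on $D=H[R]$.

We first verify the hypothesis of Proposition~\ref{prop:independent} for the independent set $U=R\setminus C$.
Put $N_0=\E\sum_v\one[Q_v(s)\ge a]$, so that $\E|R|=(1-s)N_0$.
By \eqref{eq:psi}, we have $\one[q\ge a]\ge kq-2\psi(q)$ for all $q\in[0,1]$.
Hence
\begin{equation}\label{eq:N0}
N_0\ge(k-8\eta)\tau\ge0.999\,k\tau.
\end{equation}
For $q\ge a$, we also have $q\le(1+\psi(q))/k\le(1+\psi(q))/2$.
The definition of the posterior and \eqref{eq:good-time} therefore give
\[
\E|U|=(1-s)\,\E\sum_v\bigl(1-Q_v(s)\bigr)\one[Q_v(s)\ge a]
\ge(1-s)\Bigl(\frac{N_0}2-2\eta\tau\Bigr)\ge0.497\,\E|R|.
\]
Proposition~\ref{prop:independent}, \eqref{eq:N0} and $s\le1/4$ now yield
\begin{equation}\label{eq:J-size}
\E|J|\ge\frac{0.749\,k\tau}{710(k-1)}\ge4.2\,k\eta\tau.
\end{equation}

It remains to show that the posteriors of these vertices have not fallen much by the time they arrive.
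Fix arrival times with $t_v>s$.
Membership of $v$ in $R$ is then determined by $H[S_s\cup\{v\}]$, and $S_s\cup\{v\}\subseteq S_{t_v}$.
By \eqref{eq:tower}, it follows that $\E\sum_{v\in R}p_v=\E\sum_{v\in R}Q_v(s)$.
Consequently,
\begin{equation}\label{eq:fall}
\E\sum_{v\in R}\pos{1-kp_v}
=\E\sum_{v\in R}\pos{kp_v-1}+\E\sum_{v\in R}\bigl(1-kQ_v(s)\bigr)
\le(\gamma+4\eta)\tau,
\end{equation}
by \eqref{eq:concentration} and \eqref{eq:good-time}.
Since $J\subseteq R$,
\[
k\sum_{v\in J}p_v\ge|J|-\sum_{v\in R}\pos{1-kp_v}.
\]
Take expectations, apply \eqref{eq:J-size} and \eqref{eq:fall}, and divide by $k\ge2$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an input distribution.
By Proposition~\ref{prop:dichotomy}, either some $\mathcal A_\theta$ has expected cost at most $(k-\gamma)\tau$, or \eqref{eq:concentration} holds.
In the latter case, run $\mathcal B_J$ with the set $J$ of Proposition~\ref{prop:mass}.
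Lemma~\ref{lem:protected} and $\gamma\le\eta/1000$ give
\[
\E[\ALG_{\mathcal B_J}]\le\Bigl(k+\eta-1.1\,\eta+\frac\gamma4\Bigr)\tau\le(k-\gamma)\tau.
\]
Every distribution thus admits an algorithm with ratio $k-\gamma$, and Lemma~\ref{lem:minimax} proves \eqref{eq:main}.
For graphs, $\gamma_2=2/14000^2>10^{-8}$.
\end{proof}

\section{Two Barriers}\label{sec:barriers}

The first barrier is computational.
An offline algorithm can shuffle its input and run an online algorithm on it.
A polynomial-time version of Theorem~\ref{thm:main} would therefore give a randomized $(k-\gamma_k)$-approximation for vertex cover in rank $k$.
Under the Unique Games Conjecture, every fixed factor below $k$ is NP-hard \citep{KhotRegev2008}.
For graphs, a recent preprint proves NP-hardness of every fixed factor below $2$ without that conjecture \citep{OpenAI2026}.
Theorem~\ref{thm:main} shows that irrevocability under random vertex arrivals does not by itself force the same factor.

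The second barrier holds with unlimited computation.

\begin{proposition}[Random-order lower bound]\label{prop:lower}
No randomized integral algorithm for graphs has competitive ratio below $4/3$ under random vertex arrivals, even when $n$ is known.
\end{proposition}

\begin{proof}
Take a uniformly labeled path on three vertices, whose optimum is $1$.
With probability $2/3$, the first two arrivals are adjacent.
Each of them is then equally likely to be the center, given the algorithm's view.
The algorithm must select at least one of them, so it selects a leaf with conditional probability at least $1/2$.
Every cover containing a leaf has size at least $2$.
The expected cost is therefore at least $1+\frac23\cdot\frac12$.
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

The two halves of the proof use different features of the model.
Proposition~\ref{prop:dichotomy} needs only that all edges revealed at one step share the arriving vertex.
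Random order enters afterwards, in two places.
It lets an early sample identify the vertices with posterior near $1/k$, and it lets Lemmas~\ref{lem:safe} and~\ref{lem:conflicts} move vertices between the sample and the future.
Neither step is available in adversarial order, so the argument gives no bound there.

For graphs, the optimal random-order ratio lies between $4/3$ and $2-10^{-8}$.
We have not optimized the constants, but tuning them is unlikely to come close to the lower bound.
The dichotomy loses a square root, so the final advantage is quadratic in the density of the protected set.

The proof also leaves open the case of unknown $n$, where the algorithm cannot simulate arrival times, and the case of vertex weights.
The threshold dichotomy extends to weights term by term.
What is missing is a weighted form of Proposition~\ref{prop:independent}, because the entropy estimate controls only the number of vertices in $I$.

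\begin{thebibliography}{99}

\bibitem[Campos and Samotij(2024)]{CamposSamotij2024}
M.~Campos and W.~Samotij.
Towards an optimal hypergraph container lemma.
Preprint, 2024.

\bibitem[Demange and Paschos(2005)]{DemangePaschos2005}
M.~Demange and V.~Th. Paschos.
On-line vertex-covering.
\emph{Theoretical Computer Science}, 332(1--3):83--108, 2005.

\bibitem[Derakhshan et~al.(2025)]{DerakhshanEtAl2025}
M.~Derakhshan, A.~Ghasemi, and R.~Rajaraman.
One-way communication complexity of minimum vertex cover in general graphs.
In \emph{ICALP}, 2025.

\bibitem[Gupta et~al.(2021)]{GuptaEtAl2021}
A.~Gupta, G.~Kehne, and R.~Levin.
Random order online set cover is as easy as offline.
In \emph{FOCS}, 2021.

\bibitem[Khot and Regev(2008)]{KhotRegev2008}
S.~Khot and O.~Regev.
Vertex cover might be hard to approximate to within $2-\varepsilon$.
\emph{Journal of Computer and System Sciences}, 74(3):335--349, 2008.

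\bibitem[Lu(2026)]{Lu2026}
T.~Lu.
A new lower bound for online vertex cover under vertex arrivals.
arXiv:2608.09210, version of August 2026.

\bibitem[OpenAI(2026)]{OpenAI2026}
OpenAI.
The factor-two hardness threshold for vertex cover.
Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem[Shearer(1995)]{Shearer1995}
J.~B. Shearer.
On the independence number of sparse graphs.
\emph{Random Structures \& Algorithms}, 7(3):269--271, 1995.

\bibitem[Tang(2026)]{Tang2026}
Z.~G. Tang.
Optimal competitive ratio of two-sided online bipartite matching.
arXiv:2602.18049, 2026.

\bibitem[Tang and Zhang(2026)]{TangZhang2026}
Z.~G. Tang and Y.~Zhang.
A tight bound on online vertex cover under edge arrivals.
arXiv:2608.04994, 2026.

\bibitem[Veldt(2024)]{Veldt2024}
N.~Veldt.
Growing a random maximal independent set produces a 2-approximate vertex cover.
In \emph{SOSA}, 2024.

\bibitem[Wang and Wong(2015)]{WangWong2015}
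Y.~Wang and S.~C.-w. Wong.
Two-sided online bipartite matching and vertex cover: Beating the greedy algorithm.
In \emph{ICALP}, pages 1070--1081, 2015.

\end{thebibliography}

\end{document}
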